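\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\xx}{\mathbf x}

\title{Robust heterodimensional cycles of higher coindex\\ in the $C^r$ topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{AMS Subject Classifications:} Primary 37C29; Secondary 37D30, 37G25.

\begin{abstract}
We study the persistence of heterodimensional cycles of coindex greater than one under $C^r$-small perturbations, $1\le r\le\infty$. We prove that a cycle of coindex two between two saddle-foci, the discrete-time analogue of a Bykov cycle, can be stabilised: a $C^r$-small perturbation turns it into a $C^1$-robust cycle of coindex two containing both saddles. In arbitrary coindex we obtain robust cycles under open conditions on the multipliers alone. No partial hyperbolicity is assumed. The mechanism is the composition of two independent rotations with a non-conformal transition map. When the rotations are absent, we use a reversal along the heteroclinic set and a $C^\infty$ connecting lemma for dissipative saddles.
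\end{abstract}

\section{Introduction}

Consider a diffeomorphism with two hyperbolic periodic orbits, each connected to the other, whose unstable manifolds have different dimensions. This is a \emph{heterodimensional cycle}, and the difference $k$ of the dimensions is its \emph{coindex}. One of the connections has codimension $k$, and most perturbations destroy it. The \emph{persistence problem} asks whether a small perturbation can create a cycle between hyperbolic sets that survives all further small perturbations. The \emph{stabilisation problem} asks in addition that these sets contain the original orbits.

Both problems are understood for $k=1$. Bonatti and D\'iaz \cite{BD08} proved persistence in the $C^1$ topology. Stabilisation was studied by Bonatti, D\'iaz and Kiriki \cite{BDK}, and it may fail \cite{BD12}. The perturbations used in these works are large in $C^2$. After results of D\'iaz and P\'erez \cite{DP} for a class of three-dimensional cycles, Li and Turaev \cite{LT} proved persistence in every $C^r$ topology and solved the local stabilisation problem.

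The question for $k\ge2$ goes back to \cite{BD08}. The closest work is that of Barrientos, D\'iaz, Ki, Lizana and P\'erez \cite{BDKLP}. They obtain robust cycles of coindices one and two by $C^1$ perturbation of partially hyperbolic cycles of coindex two that satisfy a non-escaping condition. We know of no corresponding result for $r\ge 2$.

Here we solve the $C^r$ stabilisation problem for cycles of coindex two between saddle-foci. We also prove $C^r$ persistence in every coindex, for open sets of multipliers. We do not settle $C^r$ persistence for all multipliers; Section~\ref{sec:rest} lists the cases that remain.

The main idea comes from the work of Labouriau and Rodrigues \cite{LR} on Bykov cycles \cite{Bykov} of three-dimensional flows. They write the passage along the unstable connection as a rotation, followed by a non-conformal linear map, followed by a second rotation. An irrationality condition makes the angles dense, and non-conformality makes a coordinate reverse its direction along a curve. This gives tangencies in the $C^r$ topology without a connecting lemma. We show that the same product describes, in any dimension, the passage along the fragile connection of a heterodimensional cycle. The free angles allow us to prescribe where an orbit returns. Non-conformality, or a reversal, then gives a saddle of intermediate index.

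Other ingredients are also borrowed. Cross forms are due to Shilnikov \cite{SSTC}, and we rescale them along arithmetic sequences as in \cite{LT}. Blenders were introduced in \cite{BD96}, and we build ours from a covering property as in \cite{NP}. Perturbing by a polynomial that vanishes on part of an orbit is a device of Kaloshin and Hunt \cite{KH}.

\medskip
\noindent\textbf{Structure of the article:} The results are stated in Section~\ref{sec:desc}, and their consequences in Section~\ref{sec:cons}. Section~\ref{sec:local} reduces the dynamics near the cycle to a family of maps of $\RR^k$. The theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:rest} discusses the limits of the method.

\section{Description of the problem}\label{sec:desc}

\subsection{Preliminaries}

Let $f$ be a $C^r$ diffeomorphism of a closed manifold of dimension $d$, where $1\le r\le\infty$. The \emph{index} of a transitive hyperbolic set is the dimension of its unstable bundle. Two hyperbolic basic sets of different indices form a \emph{cycle} if the unstable set of each meets the stable set of the other. The cycle is \emph{robust} if the continuations of the two sets form a cycle for every $C^1$-close diffeomorphism. We use the following result.

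\medskip
\noindent\textbf{Theorem} (Li and Turaev \cite[Theorem A]{LT}). \emph{A $C^r$ diffeomorphism with a cycle of coindex one between two periodic orbits is a $C^r$ limit of diffeomorphisms with a robust cycle.}

\subsection{Hypotheses}

We always assume:
\begin{itemize}
\item[(P1)] $P$ and $Q$ are hyperbolic periodic points of indices $\ell$ and $\ell+k$, with $k\ge2$.
\item[(P2)] Their orbits form a cycle.
\item[(P3)] At each of $P$ and $Q$ the multipliers are simple, and two of them have the same modulus only if they are complex conjugate.
\end{itemize}
Any cycle satisfies (P3) after a small perturbation. We order the stable multipliers of $P$ and the unstable multipliers of $Q$ by
$$1>|\lambda_1|\ge|\lambda_2|\ge\cdots,\qquad 1<|\mu_1|\le|\mu_2|\le\cdots,$$
and call $\lambda_1$ and $\mu_1$ \emph{leading}. Let $W^{ss}(P)$ and $W^{uu}(Q)$ be the strong manifolds associated with the non-leading stable and unstable multipliers, respectively. The cycle has a \emph{strong connection} if, for some choice of $P$ and $Q$ in their orbits, $W^u(Q)$ meets $W^{ss}(P)$ or $W^{uu}(Q)$ meets $W^s(P)$.

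Let $\gamma$ be the largest modulus of a multiplier of $P$, and $\gamma'$ the smallest modulus of a multiplier of $Q$. In one case we also assume:
\begin{itemize}
\item[(P4)] $|\lambda_1|\gamma<1$ and $|\mu_1|\gamma'>1$.
\end{itemize}
Replacing $f$ by $f^{-1}$ exchanges the roles of $P$ and $Q$ and preserves (P1)--(P4).

\subsection{Statement of the main results}

\begin{theorem}\label{th:A}
Suppose that $k=2$ and that $\lambda_1$ and $\mu_1$ are non-real. Then $f$ is a $C^r$ limit of diffeomorphisms having a robust cycle between the orbit of $Q$ and a basic set that contains $P$.
\end{theorem}

\begin{theorem}\label{th:B}
Let $k\ge2$ be arbitrary. Then $f$ is a $C^r$ limit of diffeomorphisms with a robust cycle in each of the following cases:
\begin{itemize}
\item[(a)] $\lambda_1$ is non-real and $\mu_k\ne\bar\mu_{k-1}$, or $\mu_1$ is non-real and $\lambda_k\neq\bar\lambda_{k-1}$;
\item[(b)] the cycle has a strong connection;
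\item[(c)] (P4) holds and at least one of $\lambda_1,\mu_1$ is real.
\end{itemize}
\end{theorem}

We use the same letters for periodic points and their continuations.

\section{Dynamical consequences}\label{sec:cons}

\begin{corollary}
The diffeomorphism $f$ is a $C^r$ limit of diffeomorphisms with a robust cycle if $k=2$ and at least one leading multiplier is non-real. The same is true if $k\le3$ and (P4) holds.
\end{corollary}

\begin{proof}
For $k=2$, two non-real leading multipliers are covered by Theorem~\ref{th:A}, and exactly one by Theorem~\ref{th:B}(a). For $k=3$, if both are non-real then $\mu_2=\bar\mu_1$, so $\mu_3\ne\bar\mu_2$ and (a) applies. The other cases fall under (c).
\end{proof}

Since $k\le d-2$, the second statement covers all cycles of higher coindex that satisfy (P4) in dimensions four and five.

\begin{corollary}
Under the hypotheses of Theorem~\ref{th:A}, $f$ lies in the $C^r$ closure of an open set in which cycles between $P$ and $Q$ are $C^r$-dense.
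\end{corollary}

\begin{proof}
Take a diffeomorphism in the open set given by Theorem~\ref{th:A}, with basic set $\Sigma\ni P$. Let $a$ be a point of $W^u(\Sigma)$ whose orbit tends to that of $Q$. Arbitrarily near $a$ there are points of the unstable manifold of the orbit of $P$ whose backward orbits shadow that of $a$. These backward orbits avoid a fixed small ball around $a$. A small translation supported in that ball creates the missing connection.
\end{proof}

\section{Local dynamics near each saddle}\label{sec:local}

\subsection{Linearisation}

Compact pieces of the invariant manifolds, strong ones included, depend continuously on $f$. So a connection broken by a small perturbation can be restored by a small translation supported in a ball around one of its points. We may therefore assume that $f$ is $C^\infty$, and adjust the multipliers slightly, without losing the cycle or a given strong connection.

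Put $a=\log|\mu_k|$ and $b=-\log|\lambda_1|$. We arrange that:
\begin{itemize}
\item at each saddle, the logarithms of the distinct moduli of the multipliers are rationally independent;
\item the numbers $a$ and $b$, together with $a\arg\lambda_1/2\pi$ if $\lambda_1\notin\RR$, and with $b\arg\mu_k/2\pi$ if $\mu_k=\bar\mu_{k-1}$, are rationally independent;
\item if $\mu_k=\bar\mu_{k+1}$, then $\arg\mu_k$ is a rational multiple of $2\pi$.
\end{itemize}
The first condition excludes resonances. By Sternberg's theorem \cite{St} there are $C^\infty$ charts $\varphi_P,\varphi_Q$ in which the return maps $f^p$ and $f^q$ at $P$ and $Q$ are linear:
$$(x,y)\mapsto(\Lambda x,\Omega y),\qquad (\xi,z)\mapsto(M\xi,\Theta z).$$
Here $x\in\RR^{d-\ell}$ and $z$ are stable coordinates, while $y\in\RR^\ell$ and $\xi\in\RR^{\ell+k}$ are unstable. We take the real eigenspaces to be orthogonal, and the maps to be conformal on each of them.

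By iteration, each chart extends to a local diffeomorphism defined near its two coordinate subspaces. Thus $x\mapsto\varphi_P(x,0)$ parametrises all of $W^s(P)$, and $\xi\mapsto\varphi_Q(\xi,0)$ all of $W^u(Q)$.

Let $X$ be the leading eigenspace of $\Lambda$, of dimension one or two, and let $u(x)$ be the projection of $x$ onto $X$. Let $w(\xi)$ be the projection of $\xi$ onto the leading eigenspace of $M$. Then $W^{ss}(P)=\{u=0\}$ and $W^{uu}(Q)=\{w=0\}$.

Except in Lemma~\ref{lem:close}, we replace $p$ and $q$ by multiples so that the real multipliers are positive, and so that $M$ is a positive scalar on the eigenspace of $\mu_k$ when $\mu_k=\bar\mu_{k+1}$.

\subsection{Transition maps}\label{sub:trans}

A heteroclinic orbit defines a germ of transition map between the charts. By a $C^\infty$-small perturbation of $f$, supported near one point of that orbit, we can compose this germ on either side with any affine map close to the identity. This does not affect the charts near $P$ and $Q$, or the transitions along finitely many other given orbits. We call such a perturbation a \emph{surgery}.

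\medskip
\noindent\emph{From $P$ to $Q$.} Fix a connection $f^N\varphi_P(0,y_*)=\varphi_Q(0,z_*)$ with $N\ge1$, called the \emph{fragile orbit}. Let $G=\varphi_Q^{-1}f^N\varphi_P$ near $(0,y_*)$, and let $V$ be the image of $\partial\xi/\partial y$ at that point. After a surgery, $V$ has dimension $\ell$ and is in general position.

Write $\RR^{\ell+k}=W\oplus\tilde Z\oplus Y$, according to whether the modulus of the multiplier is less than, equal to, or greater than $|\mu_k|$.
\begin{itemize}
\item If $\mu_k\ne\bar\mu_{k+1}$, then $\dim Y=\ell$ and $V$ is transverse to $W\oplus\tilde Z$. Put $Z_0=0$.
\item If $\mu_k=\bar\mu_{k+1}$, then $\dim Y=\ell-1$ and $V\cap(W\oplus\tilde Z)$ is a line not contained in $W$. Let $Z_0$ be its projection to $\tilde Z$.
\end{itemize}
Let $Z$ be the orthogonal complement of $Z_0$ in $\tilde Z$. It has dimension two if $\mu_k=\bar\mu_{k-1}$, and dimension one otherwise. Put
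$$E^c=W\oplus Z,\qquad E^{uu}=Z_0\oplus Y,\qquad \xi=(\zeta,\eta)\in E^c\oplus E^{uu}.$$
These spaces are $M$-invariant, of dimensions $k$ and $\ell$. The space $V$ is the graph of a linear map $B:E^{uu}\to E^c$ with $B(Z_0)\subset W$.

If $G(\hat x,\hat y)=(\hat\zeta,\hat\eta,\hat z)$, we can therefore solve for $\hat y$ and $\hat z$ in terms of $(\hat x,\hat\eta)$, and
\begin{equation}\label{eq:G}
\hat\zeta=A\hat x+B\hat\eta+O(|\hat x|^2+|\hat\eta|^2)
\end{equation}
for a linear map $A$. Let $A_0:X\to Z$ be the corresponding block of $A$. After a surgery it has maximal rank.

We unfold the connection by a smooth family $f_t$, with $t\in E^c$ and $f_0=f$. The map $f_t$ is $f$ followed by a diffeomorphism supported in a small ball around $\varphi_Q(0,z_*)$, which near that point is the translation $\hat\zeta\mapsto\hat\zeta+t$.

\medskip
\noindent\emph{From $Q$ to $P$.} A \emph{heteroclinic point} $s$ is a pair $(\xi_s,x_s)$ such that $f^{N_s}\varphi_Q(\xi_s,0)=\varphi_P(x_s,0)$ for some $N_s\ge0$. Its transition map is $H_s:(\zeta,\eta,z)\mapsto(x,y)$. We call $s$ \emph{regular} if $\partial y/\partial\eta$ is invertible at $(\xi_s,0)$. A surgery makes any given point regular.

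Near a regular point we use $(\zeta,z,y)$ as coordinates. In them, $\{z=0\}\subset W^u(Q)$, and $\{y=0\}$ lies in the stable manifold of the orbit of $P$. The remaining coordinates $\eta$ and $x=\xx_s(\zeta,z,y)$ are smooth functions of these. Put
$$D_s=\partial_\zeta\xx_s(\zeta_s,0,0).$$
This linear map is injective, because $H_s$ is a local diffeomorphism. Hence a surgery can make any small change in $D_s$ while fixing $s$.

\subsection{The passage along the fragile orbit}

Let $\KK$ be the set of linear maps $\RR^{d-\ell}\to E^c$ of the form
\begin{equation}\label{eq:K}
Kx=\kappa\,O_Z\,A_0\,O_X\,u(x),\qquad\kappa>0,
\end{equation}
where $O_X$ and $O_Z$ are rotations of $X$ and $Z$. On a line the only rotation is the identity. This is the product of \cite{LR}. Note that $K\Lambda^j\in\KK$ for $K\in\KK$ and $j\in\ZZ$.

\begin{lemma}\label{lem:pass}
For each $K\in\KK$ there is a sequence $(m_i,n_i)$, with both entries tending to infinity, that has the following property. Fix $j\in\ZZ$, and put $m=m_i+j$, $n=n_i$ and $t=M^{-n}c$, with $c$ in a bounded subset of $E^c$. There are functions $y_i,z_i,\varepsilon_i$ of $(x,\eta)$, tending to zero in $C^1$ on compact sets, such that $f_t^{mp+N+nq}$ maps
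$$\varphi_P\big(x,y_i(x,\eta)\big)\quad\text{to}\quad\varphi_Q\big(c+K\Lambda^jx+\varepsilon_i(x,\eta),\ \eta,\ z_i(x,\eta)\big).$$
This holds for large $i$, when $x$ and the final value of $\xi$ lie near finitely many points prescribed before the choice of the family $f_t$.
\end{lemma}

\begin{proof}
By Kronecker's theorem and the independence assumption, we can choose the sequence so that $|\mu_k|^{n_i}|\lambda_1|^{m_i}\to\kappa$, while the rotation parts of $M^{n_i}|_Z$ and $\Lambda^{m_i}|_X$ tend to $O_Z$ and $O_X$. The other blocks of $M^nA\Lambda^m$ tend to zero, so $M^nA\Lambda^m\to K\Lambda^j$.

Put $\hat x=\Lambda^mx$ and $\hat\eta=M^{-n}\eta$. Define $y_i=\Omega^{-m}\hat y(\hat x,\hat\eta)$ and $z_i=\Theta^n\hat z(\hat x,\hat\eta)$. Both tend to zero in $C^1$. By \eqref{eq:G}, the final value of $\zeta$ is
$$c+M^nA\Lambda^mx+M^nBM^{-n}\eta+M^n\,O(|\hat x|^2+|\hat\eta|^2).$$
The matrix $M^nBM^{-n}$ tends to zero. Indeed, the moduli on $Y$ exceed those on $E^c$, and $B$ maps $Z_0$ into $W$.

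The norm of $M^n$ on $E^c$ is $|\mu_k|^n$. Both $\hat x$ and $\hat\eta$, and their derivatives in $(x,\eta)$, are $O(|\mu_k|^{-n})$. So the last term is $O(|\mu_k|^{-n})$ in $C^1$.

As $i\to\infty$, the orbit segment accumulates only on the closures of three sets: the forward orbit of $\varphi_P(x,0)$, the fragile orbit, and the backward orbit of $\varphi_Q(\xi,0)$. If the ball supporting the perturbation is small, the segment enters it just once, at the intended time.
\end{proof}

\subsection{Geometry near the cycle}\label{sub:geom}

Let $s,s'$ be regular points, and suppose that $c+Kx_s$ is close to $\zeta_{s'}$. Compose $H_s$ with the passage of Lemma~\ref{lem:pass}. By the implicit function theorem, the resulting iterate of $f_t$ maps $(\zeta,z,y)$ near $s$ to $(\zeta',z',y')$ near $s'$ according to the equations
\begin{equation}\label{eq:branch}
\zeta'=c+K\xx_s(\zeta,z,0)+o(1),\qquad z'=o(1),\qquad y=o(1).
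\end{equation}
Each $o(1)$ is a function of $(\zeta,z,y',c)$ that tends to zero in $C^1$ as $i\to\infty$. We call this iterate a \emph{branch}, and
$$F(\zeta)=c+K\xx_s(\zeta,0,0)$$
its \emph{limit map}. The branches associated with the maps $K\Lambda^j$ use the same $n_i$, so they belong to the same diffeomorphism $f_t$.

A \emph{vertical disc} is the graph of $(\zeta,z)$ as a Lipschitz function of $y$. We use two facts about such discs.
\begin{itemize}
\item[(V1)] If $c$ is close to $\zeta_s$, the unstable manifold of the orbit of $P$ contains vertical discs near $s$ that converge in $C^1$ to $\{\zeta=c,\ z=0\}$. This is Lemma~\ref{lem:pass} with $x=0$.
\item[(V2)] Take vertical discs with bounded Lipschitz constants that converge to $\{\zeta=\zeta_*,\ z=0\}$. Their images under a branch contain vertical discs that converge to $\{\zeta=F(\zeta_*),\ z=0\}$. To see this, substitute the equation of the disc into \eqref{eq:branch} and solve for $y$ by contraction.
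\end{itemize}
All these discs depend continuously on $c$.

\begin{lemma}\label{lem:fix}
Suppose that, for $c=c_0$, the point $\zeta_s$ is a hyperbolic fixed point of $F$ with $\iota\in\{0,1\}$ expanding eigenvalues. Write $\zeta=(\zeta^s,\zeta^u)$ along the stable and unstable spaces of $KD_s$. For $c$ near $c_0$ and large $i$, the branch has a hyperbolic fixed point of index $\ell+\iota$.

Its local stable manifold is a graph over $(\zeta^s,z)$, and its local unstable manifold is a graph over $(\zeta^u,y)$. These graphs have fixed size and bounded Lipschitz constants, depend continuously on $c$, and converge uniformly as $i\to\infty$. The limit stable graph lies in $\{y=0\}$ and meets $\{z=0\}$ in the local stable manifold of $F$. The limit unstable graph is the product of the local unstable manifold of $F$ with $\{z=0\}$ and a ball in $y$.
\end{lemma}

\begin{proof}
Solve \eqref{eq:branch} for $\zeta^u$, to obtain the cross form
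$$(\zeta'^s,z',\zeta^u,y)=\Phi_i(\zeta^s,z,\zeta'^u,y').$$
For the limit equations, the derivative at the fixed point contracts $\zeta^s$ and $\zeta'^u$. Its only other non-zero entries are derivatives with respect to $z$. Choose an adapted norm that gives $z$ a large weight. Then $\Phi_i$ is a contraction of a fixed small box, for $c$ near $c_0$ and large $i$.

A forward orbit that stays in the box and has prescribed initial $(\zeta^s,z)$ is the unique fixed point of a contraction on a space of sequences. The same holds for a backward orbit with prescribed $(\zeta^u,y)$. This gives the fixed point, the graphs, and their dependence on $c$ and $i$. The bound $\|D\Phi_i\|<1$ gives invariant cones, and hence hyperbolicity and the index; compare \cite[Chapter 4]{SSTC}.
\end{proof}

\section{Robust cycles}\label{sec:proofs}

\subsection{Cycles of the limit maps}

\begin{proposition}\label{pr:lift}
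Let $s_0,s_1$ be regular points with $\zeta$-coordinates $\zeta_0,\zeta_1$, and let $K\in\KK$. For $\alpha,\beta\in\{0,1\}$, let $K_{\alpha\beta}$ be a map of the form $K\Lambda^j$, and put
$$F_{\alpha\beta}(\zeta)=c+K_{\alpha\beta}\,\xx_{s_\alpha}(\zeta,0,0),\qquad J_{\alpha\beta}=K_{\alpha\beta}D_{s_\alpha}.$$
We also allow $K_{00}=K_{10}=0$. Suppose that:
\begin{enumerate}
\item for $c=c_0$, we have $F_{\alpha\beta}(\zeta_\alpha)=\zeta_\beta$ for all $\alpha,\beta$;
\item the eigenvalues of $J_{00}$ and $J_{11}$ have modulus less than one, except for one simple real eigenvalue $\sigma$ of $J_{11}$ with $|\sigma|>1$;
\item the left eigenvector $\nu$ of $\sigma$ satisfies $\nu J_{01}(I-J_{00})^{-1}\ne\dfrac{\sigma}{1-\sigma}\,\nu$.
\end{enumerate}
Then $f_t$ has a cycle of coindex one for arbitrarily small values of $t$.
\end{proposition}

\begin{proof}
Let $\zeta_\alpha(c)$ be the continuation of the fixed point of $F_{\alpha\alpha}$. Lemma~\ref{lem:fix} gives periodic points $R_0$ and $R_1$ of indices $\ell$ and $\ell+1$. If $K_{00}=0$, we take $R_0=P$ instead and use (V1); in that case $\zeta_0(c)=c$.

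We first connect $R_1$ to $R_0$. The local unstable manifold of $R_1$ contains a vertical disc. If $R_0=P$, it is enough to note that this disc meets $\{y=0\}$. Otherwise, by (V2), the branch $10$ maps it across the box of $R_0$. There it meets the local stable manifold of $R_0$, by Brouwer's theorem. So this connection exists for all $c$ near $c_0$ and all large $i$.

For the other connection, (V2) and the branch $01$ give vertical discs in the unstable manifold of the orbit of $R_0$. They converge to $\{\zeta=F_{01}(\zeta_0(c)),\ z=0\}$. The derivative of $\nu\big(F_{01}(\zeta_0(c))-\zeta_1(c)\big)$ at $c_0$ is
$$\nu\big(I+J_{01}(I-J_{00})^{-1}-(I-J_{11})^{-1}\big)=\nu J_{01}(I-J_{00})^{-1}-\frac{\sigma}{1-\sigma}\,\nu\ne0.$$
The stable manifold of $F_{11}$ is tangent to $\ker\nu$. Hence, along a suitable short segment $c=c(\tau)$ through $c_0$, the point $F_{01}(\zeta_0(c))$ crosses that manifold. Let $\chi(\tau)$ be the signed distance, measured in $\zeta^u$. It has opposite signs at the ends of the segment.

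The condition that the disc meet the stable graph of $R_1$ consists of $\ell+1$ continuous equations in the unknowns $(y,\tau)$. As $i\to\infty$, they converge uniformly to $y=0$, $\chi(\tau)=0$. The limit system has non-zero degree, so there is a solution for each large $i$. Finally, $t=M^{-n_i}c\to0$.
\end{proof}

\subsection{Choosing the rotations}

\begin{proof}[Proof of Theorem~\ref{th:B}, (a) and (b)]
Reversing time if necessary, we may assume the first alternative in (a) or in the definition of a strong connection. We find a regular point $s$ and $K\in\KK$ such that $Kx_s=0$ and $KD_s$ has exactly one expanding eigenvalue.

In case (a), $\dim X=2$ and $\dim Z=1$. Take any regular $s$, and choose $O_X$ so that it rotates $u(x_s)$ into $\ker A_0$. In case (b), take a regular $s$ with $u(x_s)=0$. Then $Kx_s=0$ for every $K\in\KK$.

Suppose that $A_0$ has rank one. After a surgery, $KD_s$ has non-zero trace. This trace is its only non-zero eigenvalue, and it has modulus greater than one for large $\kappa$.

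Suppose that $A_0$ has rank two, which happens only in case (b). Take $O_Z=I$, and let $T=u\circ D_s|_Z$. The non-zero eigenvalues of $KD_s$ are those of $\kappa TA_0O_X$. After a surgery, $TA_0$ is invertible and not conformal, so its singular values satisfy $a_1>a_2>0$. Choose $O_X$ so that $TA_0O_X$ is symmetric, and choose $\kappa$ with $\kappa a_2<1<\kappa a_1$.

Now apply Proposition~\ref{pr:lift} with
$$s_0=s_1=s,\qquad c_0=\zeta_s,\qquad K_{01}=K_{11}=K,\qquad K_{00}=K_{10}=0.$$
Condition 3 reads $\sigma\ne\sigma/(1-\sigma)$, which is true. The theorem of Li and Turaev completes the proof.
\end{proof}

\subsection{A connecting lemma for dissipative saddles}

Choose $P$ and $Q$ in their orbits so that $W^u(Q)$ meets $W^s(P)$, and let
$$S=\{(\xi,x):\ \varphi_Q(\xi,0)=\varphi_P(x,0)\}.$$
This is a closed non-empty subset of $\RR^{\ell+k}\times\RR^{d-\ell}$.

\begin{lemma}\label{lem:close}
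Assume (P4). If the map $(\xi,x)\mapsto(w(\xi),u(x))$ is not proper on $S$, then $f$ is a $C^\infty$ limit of diffeomorphisms whose cycle has a strong connection.
\end{lemma}

\begin{proof}
In this proof $p$ and $q$ are the least periods. Rescale the charts so that they embed the unit boxes $\mathcal B_P$ and $\mathcal B_Q$, and so that the sets $f^j\mathcal B_P$ $(0\le j<p)$ and $f^j\mathcal B_Q$ $(0\le j<q)$ are pairwise disjoint. Let $U_P$ and $U_Q$ be the unions of these two families.

Take a sequence in $S$ that tends to infinity while $w$ and $u$ stay bounded. We omit its index, and write $C$ for constants that do not depend on it. Let $T,T'\ge0$ be the least integers with $|\Lambda^Tx|\le1/2$ and $|M^{-T'}\xi|\le1/2$. Then $T+T'\to\infty$.

Consider the orbit segment between the times $-qT'$ and $pT$. Let $\tau$ and $\tau'$ be the numbers of its points in $U_P$ and $U_Q$. Then $\tau+\tau'\le pT+qT'+1$. Passing to a subsequence, and reversing time if necessary, we may assume that
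\begin{equation}\label{eq:time}
T\to\infty,\qquad \tau\le pT+C.
\end{equation}
Indeed, if one of $T,T'$ is bounded, we use the other one. If both tend to infinity, then $\tau\le pT+1$ or $\tau'\le qT'$.

The last point of the segment is $(\hat x,0)$, where $\hat x=\Lambda^Tx$. It is bounded away from $P$, and $|u(\hat x)|\le C|\lambda_1|^T$. We may assume that $\hat x\to x_*$, where $x_*\neq0$ and $u(x_*)=0$.

Let $\mathfrak b$ be a ball of small radius $\rho$ around $(x_*,0)$ that is disjoint from the fragile orbit. An orbit that starts in $\mathfrak b$ does not return to $\mathfrak b$ before leaving $U_P$, because $|x|$ contracts by at least the factor $|\lambda_1|$ at each return to $\mathcal B_P$.

Let $(x_j,y_j)$, $1\le j\le n$, be the visits of our orbit to $\mathfrak b$ other than $(\hat x,0)$. They all occur earlier in the segment, and $y_j\ne0$. The $j$th visit is followed by at least $pn_j$ iterates in $U_P$, where
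$$n_j=\lfloor\log(1/|y_j|)/\log\gamma\rfloor\ \ge\ n_0:=\lfloor\log(1/\rho)/\log\gamma\rfloor.$$
These stretches are disjoint parts of the segment. By \eqref{eq:time}, $\sum n_j\le T+C$, and therefore
$$n\le (T+C)/n_0,\qquad \prod_{j=1}^n|y_j|^{-1}\le\gamma^{T+C+n}.$$

Fix a bump function $\theta$ supported in $\mathfrak b$ and equal to one near its centre. Define
$$h(x,y)=\Big(x-\theta(x,y)\prod_{j=1}^n\Big(1-\frac{\langle y,y_j\rangle}{|y_j|^2}\Big)\,u(\hat x),\ y\Big).$$
Each factor of the product, and its gradient, is bounded by $2/|y_j|$ on $\mathfrak b$. So for every finite $r$,
$$\|h-\mathrm{id}\|_{C^r}\le C_r\,(1+n)^r\,(2\gamma)^n\,(|\lambda_1|\gamma)^T.$$
By (P4), we can fix $\rho$ so small that $|\lambda_1|\gamma\,(2\gamma)^{1/n_0}<1$. Then $h\to\mathrm{id}$ in $C^\infty$.

The map $h$ fixes the earlier visits, and it moves $(\hat x,0)$ into $\{u=0,\ y=0\}$. Thus $h\circ f$ has a strong connection. It also keeps the fragile orbit.
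\end{proof}

\subsection{The reversal property}

We turn to case (c). Reversing time if necessary, we assume that $\lambda=\lambda_1$ is real, so $0<\lambda<1$. If $k=2$ and $\mu_1$ is non-real, case (a) applies. Otherwise the leading eigenspace of $M$ is contained in $W$, and we assume this from now on.

A \emph{leaf} is an affine subspace $L$ of $\RR^{\ell+k}$ parallel to $A_0(X)\oplus E^{uu}$. It has dimension $\ell+1$, and $w$ is constant on it.

Consider the points of $S$ with $\xi\in L$ at which $u$ has a given sign. Let $e$ be the unit vector in the direction of $A_0u$, and let $v$ be the coordinate of $\zeta$ along $e$. At these points the maps in $\KK$ include $Kx=\kappa|u(x)|\,e$, for every $\kappa>0$. Near a regular point, this part of $S$ is a curve parametrised by $v$. We write $h=\log|u|$ and $h'=dh/dv$.

\begin{lemma}\label{lem:pair}
Let $s_+,s_-\in S$ be regular points in a leaf on which $w\ne0$. Write $u_\pm$ and $v_\pm$ for their coordinates. Suppose that $u_+/u_-\in\lambda^{\ZZ}$ and that $\Delta=v_+-v_->0$. Put $a_\pm=\Delta\,|h'(s_\pm)|$. If
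$$a_+>1,\qquad\text{or}\qquad a_+<1-\lambda^j<\lambda^ja_-\ \text{ for some }j\ge1,$$
then $f$ is a $C^\infty$ limit of diffeomorphisms with a cycle of coindex one.
\end{lemma}

\begin{proof}
In the first case, take $j$ large. In both cases, put
$$b_+=\frac{\Delta}{1-\lambda^j},\qquad b_-=\lambda^jb_+,\qquad c_0=\zeta_+-b_+e=\zeta_--b_-e.$$
For $\alpha,\beta\in\{+,-\}$, let $K_{\alpha\beta}$ be the map with $\kappa=b_\beta/|u_\alpha|$. These four values of $\kappa$ differ by powers of $\lambda$, and $F_{\alpha\beta}(\zeta_\alpha)=\zeta_\beta$.

The map $J_{\alpha\beta}$ takes values in $\RR e$, and $J_{\alpha\beta}\,e=b_\beta h'(s_\alpha)\,e$. So the only eigenvalues of $J_{++}$ and $J_{--}$ that can be non-zero have moduli
$$\frac{a_+}{1-\lambda^j}\qquad\text{and}\qquad\frac{\lambda^ja_-}{1-\lambda^j}.$$
By hypothesis, one of these is less than one and the other is greater than one. Label the corresponding points $0$ and $1$. Conditions 1 and 2 of Proposition~\ref{pr:lift} then hold.

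Since $\nu(e)\ne0$, condition 3 holds provided that
$$\frac{b_1h'(s_0)}{1-b_0h'(s_0)}\ne\frac{\sigma}{1-\sigma}.$$
This excludes at most one value of $h'(s_0)$. The two points have the same non-zero value of $w$, so they lie on different orbits. A surgery at $s_0$ therefore avoids the excluded value without affecting $s_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}(c)]
If $S$ has a point $s_1$ that is not regular, we begin with a surgery there. We keep $\partial y/\partial\eta$ singular, with corank one, and we make the square matrix $\partial(u,y)/\partial(v,\eta)$ invertible.

Whether or not this surgery was needed, part (b) and Lemma~\ref{lem:close} allow us to assume that $u$ and $w$ do not vanish on $S$, and that $(w,u)$ is proper. It suffices to verify the hypotheses of Lemma~\ref{lem:pair}, possibly after further surgeries.

\medskip
\noindent\textbf{Case I: there is a point $s_1$ as above.} Let $L$ be its leaf. For $0\le\tau\le1$, put
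$$N_\tau=\{x:\ u(x)=\tau\,u(x_{s_1})\}.$$
The immersed manifolds $\varphi_Q(L,0)$ and $\varphi_P(N_\tau,0)$ have complementary dimensions. By properness, the set of triples $(\xi,x,\tau)$ at which they meet is compact. Their intersection number modulo two is therefore defined and independent of $\tau$. It is zero, because they are disjoint for $\tau=0$.

For $\tau=1$ they meet transversely at $s_1$. So there is a second point $s_0\in S$ in the same leaf, with the same value of $u$. It lies on a different orbit, since $w\ne0$.

By a surgery at $s_0$ that keeps it in $L$ and fixes $x_{s_0}$, we arrange that $s_0$ is regular, that $\Delta=|v(s_1)-v(s_0)|>0$, and that $\Delta|h'(s_0)|\ne1$. By an arbitrarily small surgery at $s_1$, we can make $s_1$ regular, with
$$|h'(s_1)|=\frac{|\det\partial(u,y)/\partial(v,\eta)|}{|u|\,|\det\partial y/\partial\eta|}$$
as large as we wish.

If $v(s_1)>v(s_0)$, or if $\Delta|h'(s_0)|>1$, this gives $a_+>1$. Otherwise $s_0=s_+$ and $a_+<1$. We then choose $j$ with $a_+<1-\lambda^j$, and afterwards make $a_-$ large.

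\medskip
\noindent\textbf{Case II: every point of $S$ is regular.} Take a leaf that meets $S$, and a connected component of the part of $S$ in that leaf. The coordinate $v$ is a local diffeomorphism on this curve, so it parametrises the curve by an open interval $(v_0,v_1)$. By properness, $h\to+\infty$ at both ends. Thus $h$ reverses its direction.

Suppose that $v_0=-\infty$. Fix $s_+$ with $h'(s_+)\ne0$. There are points $s_-$, with $v$ arbitrarily negative, at which $h-h(s_+)\in\ZZ\log\lambda$. For such points $a_+>1$.

Suppose that $v_0$ is finite. Let $v_*$ be the last point at which $h$ attains its minimum. Since $h'(v_*)=0$, there is an interval $I=[v_*,v_*+\delta]$ on which
$$(v-v_0)\,|h'(v)|<1-\lambda.$$
The interval $h(I)$ has positive length.

For large $n$, the function $h$ traverses $h(I)+n\log(1/\lambda)$ on some interval $I_n\subset(v_0,v_*)$, without leaving that range. The intervals $I_n$ tend to $v_0$, so their lengths tend to zero. By the mean value theorem, they contain points $s_-$ at which $|h'|\to\infty$. Choose $s_+\in I$ with $h(s_+)=h(s_-)-n\log(1/\lambda)$. Then $a_+<1-\lambda$ and $a_-\to\infty$, so Lemma~\ref{lem:pair} applies with $j=1$.

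\medskip
In both cases the theorem of Li and Turaev completes the proof.
\end{proof}

\subsection{Spirals and horseshoes}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Now $E^c=Z$ and $X$ are planes, and $A_0$ is invertible. By \eqref{eq:K}:
\begin{itemize}
\item[$(*)$] If $u(x)\ne0$ and $\zeta\ne0$, there is $K\in\KK$ with $Kx=\zeta$. It satisfies $\|K\|\le\|A_0\|\,\|A_0^{-1}\|\,|\zeta|/|u(x)|$.
\end{itemize}
Fix a regular point $s$. After a surgery, $\zeta_s\ne0$ and $u(x_s)\ne0$.

\medskip
\noindent\textbf{Step 1: a homoclinic orbit that coexists with the cycle.} Choose $K$ with $Kx_s=-\zeta_s$. This is the analogue of the intersection of two spirals in \cite{Bykov}. After a surgery, $I+KD_s$ is invertible.

For $c$ near $\zeta_s$, the vertical disc in (V1) crosses $\{y=0\}$ transversely. This gives a transverse homoclinic orbit of $P$.

Follow the same dis c through a second passage, this time with final value $\eta=0$. The orbit ends on $W^s(Q)$ if its final value of $\zeta$ vanishes, that is, if
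$$c+K\xx_s(c,0,0)+o(1)=0.$$
The limit equation has the non-degenerate solution $c=\zeta_s$. So for large $i$ the equation has a solution nearby.

Replace $f$ by the corresponding $f_t$. It still has the point $s$. It also has a new fragile orbit, and a transverse homoclinic orbit that lands at a point $(x_h,0)$ with $u(x_h)\ne0$. Put the new fragile orbit in general position by a surgery. From now on $G$, $A_0$, $\KK$ and $f_t$ refer to this orbit.

\medskip
\noindent\textbf{Step 2: a heteroclinic point with small derivative.} By transversality, the points that the homoclinic transition sends to $\{y=0\}$ form a graph $\hat y=y_h(\hat x)$. They land at points $\xx_h(\hat x)$, with $\xx_h(0)=x_h$.

Consider the orbits that leave $W^u(Q)$ near $s$, make $m$ returns near $P$, and then follow the homoclinic orbit into $\{y=0\}$. They are given by
$$y=\Omega^{-m}y_h(\Lambda^mx),\qquad x=\xx_s(\zeta,0,y),$$
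and they land at $\xx_h(\Lambda^mx)$. For large $m$, these equations determine $y$ as a function of $\zeta$. We obtain regular points $s^m$ with
$$\zeta_{s^m}=\zeta_s,\qquad x_{s^m}\to x_h,\qquad D_{s^m}\to0.$$
Replace $s$ by $s^m$ with $m$ large. By the bound in $(*)$, we may assume that $\|KD_s\|<1/5$ for every $K\in\KK$ with $|Kx_s|\le2|\zeta_s|$. After a surgery, $u\circ D_s$ is also invertible.

\medskip
\noindent\textbf{Step 3: a blender with two central directions.} In this step $c=0$ and $t=0$, so branches with different values of $n$ belong to the same map $f$. Let $B_\delta$ be the closed ball of radius $\delta$ around $\zeta_s$, with $\delta$ small.

For each $\zeta'\in B_{\delta/2}$, property $(*)$ gives a limit map $F$ with $F(\zeta_s)=\zeta'$. On $B_\delta$, this map is a local diffeomorphism with Lipschitz constant at most $1/4$. By compactness, finitely many such maps $F_1,\dots,F_n$ satisfy
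\begin{equation}\label{eq:cover}
F_j(B_\delta)\subset B_{3\delta/4},\qquad B_{\delta/2}\subset\bigcup_jF_j(B_{\delta/4}).
\end{equation}
Consider the corresponding branches on the box $\{\zeta\in B_\delta,\ |z|\le\rho,\ |y|\le\rho\}$, with $\rho\ll\delta$. For large $i$ they have disjoint domains, because the numbers of returns near $P$ and $Q$ are determined by the initial point. As in Lemma~\ref{lem:fix}, their cross forms are contractions of the box. Their maximal invariant set is therefore a hyperbolic full shift. Its orbit under $f$ is a basic set $\Sigma_0$ of index $\ell$.

Put $g(\zeta,z)=u(\xx_s(\zeta,z,0))$. Its level sets are graphs of $\zeta$ over $z$, with slopes less than some $L_0$. We take $\rho$ so small that $L_0\rho<\delta/4$. Call a disc in the box \emph{admissible} if it is the graph of an $L_0$-Lipschitz map $z\mapsto(\zeta(z),y(z))$, defined for $|z|\le\rho$, with $\zeta(0)\in B_{\delta/2}$.

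Given an admissible disc, use \eqref{eq:cover} to write $\zeta(0)=F_j(\zeta_*)$ with $\zeta_*\in B_{\delta/4}$. In \eqref{eq:branch} we have $z'=o(1)$, and $K$ is the composition of $u$ with an isomorphism. So the preimage of the disc under the $j$th branch is given by
$$g(\zeta,z)=g(\zeta_*,0)+o(1),\qquad y=o(1).$$
The errors are uniformly small, together with their Lipschitz constants. For large $i$, the preimage is thus again an admissible disc.

Iterating, we find in any admissible disc a point whose entire backward orbit follows the branches. That point belongs to $W^u(\Sigma_0)$. The argument involves only finitely many branches and strict estimates on their cross forms. It therefore applies to every diffeomorphism $C^1$-close to $f$.

The set $\Sigma_0$ is homoclinically related to $P$. Its unstable discs cross $\{y=0\}$ transversely. Conversely, the unstable manifold of the orbit of $P$ contains a graph over $y$ through $(x_h,0)$. By $(*)$, choose $K$ with $Kx_h=\zeta_s$. The corresponding passage turns part of this graph into a vertical disc close to $\{\zeta=\zeta_s,\ z=0\}$. This disc crosses the stable discs of $\Sigma_0$ transversely. Hence there is a basic set $\Sigma$ that contains both $\Sigma_0$ and $P$.

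\medskip
\noindent\textbf{Step 4: the robust cycle.} Keep the branches of Step 3 fixed. Choose $c\ne0$, and choose $K\in\KK$ with $Kx_s=-c$. Apply Lemma~\ref{lem:pass} with a new index $i$, so large that Step 3 remains valid for $f_t$.

The points near $s$ whose passage ends with $\xi=0$ belong to the stable manifold of the orbit of $Q$. They are given by
$$c+K\xx_s(\zeta,z,0)+o(1)=0,\qquad y=o(1).$$
They form a disc that is $C^1$-close to $\{g=g(\zeta_s,0),\ y=0\}$. This disc is admissible, with strict inequalities, and so its continuations are admissible too.

By Step 3, for every diffeomorphism $C^1$-close to $f_t$, the set $W^u(\Sigma)$ meets the stable manifold of the orbit of $Q$. The opposite connection is the transverse one at $s$. The cycle is therefore robust, and every perturbation made was arbitrarily small in $C^r$.
\end{proof}

\section{Example}\label{sec:ex}

The hypotheses can be realised in every coindex. Let $g$ be a north--south diffeomorphism of the sphere $\mathbf S^k$, with source $n$ and sink $s$. Let $\psi$ be a surface diffeomorphism with fixed saddles $a$ and $b$, and with a transverse connection from $b$ to $a$.

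For the product $f_0=g\times\psi$, the points $P=(s,a)$ and $Q=(n,b)$ have indices $1$ and $k+1$, and $W^u(Q)$ meets $W^s(P)$. Choose $p_1\in W^u(P)\setminus\{P\}$ and $p_2\in W^s(Q)\setminus\{Q\}$. Join them by an arc that avoids $P$, $Q$, the negative iterates of $p_1$, the positive iterates of $p_2$, and one orbit from $Q$ to $P$. Let $h$ be a diffeomorphism supported near this arc, with $h(p_1)=p_2$. Then $f=h\circ f_0$ has a cycle of coindex $k$.

The multipliers at $n$, $s$, $a$ and $b$ can be prescribed freely. If $k=2$, and $n$ and $s$ are foci that provide the leading multipliers, then Theorem~\ref{th:A} applies. If the multipliers are real, Theorem~\ref{th:B}(c) applies whenever the contractions at $P$ and the expansions at $Q$ are strong enough.

\section{The cases that remain}\label{sec:rest}

Theorems~\ref{th:A} and~\ref{th:B} leave $C^r$ persistence undecided for $r\ge2$ in two situations. In both, the cycle has no strong connection.

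In the first, at least one leading multiplier is real, case (a) does not apply, and (P4) fails. We use (P4) only in Lemma~\ref{lem:close}. Any $C^r$ connecting lemma with the same conclusion would therefore remove this restriction.

In the second, $k\ge4$, both leading multipliers are non-real, $\mu_k=\bar\mu_{k-1}$ and $\lambda_k=\bar\lambda_{k-1}$. The maps in $\KK$ then have rank two for both $f$ and $f^{-1}$. The curve in the reversal argument becomes a surface, and our proof of Case~II does not extend to it.

\end{document}
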